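\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\ep}{\epsilon}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\bS}{\mathbf S}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bt}{\mathbf t}
\newcommand{\bn}{\mathbf n}
\newcommand{\bN}{\mathbf N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}

\title{Relaxation of the Chiral Field on an Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the isotropic chiral field on an interval with constant incoming data. It describes polarization attraction of two counter-propagating light beams of equal power. We prove that every solution relaxes to a stationary one, up to a rotation when the inputs are antipodal. There is no restriction on the length of the interval or on the initial data. The proof combines a local conservation law with an exact symmetry of a quantum spin circuit, whose mean-field limit is the chiral field. We also show that all stationary branches except the lowest are unstable, and that relaxation can fail for unequal powers.
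\end{abstract}

\section{Introduction}

The integrable chiral field goes back to K.~Pohlmeyer \cite{Po} and to V.~Zakharov and A.~Mikhailov \cite{ZM}. It is the system
\begin{equation}\label{eq}
S_t+S_z=S\times J,\qquad J_t-J_z=J\times S
\end{equation}
for two unit vectors $S,J\in\mathbb R^3$. In the light-cone coordinates $x=(t-z)/2$, $y=(t+z)/2$ it reads $S_y=S\times J$, $J_x=J\times S$. This is the zero-curvature equation $U_y-V_x+U\times V=0$ for $U=2S/(\mu-1)$, $V=-2J/(\mu+1)$. We take $0\le z\le L$ and prescribe the two incoming waves:
\begin{equation}\label{bc}
S(0,t)=a,\qquad J(L,t)=b,
\end{equation}
where $a,b$ are constant unit vectors. The outgoing waves $S^o(t)=S(L,t)$ and $J^o(t)=J(0,t)$ are unknown.

The stationary solutions are elementary. The vector $S-J$ is constant, and both fields rotate about it at the rate $k=|S-J|\in[0,2]$. Their components along this axis are opposite and their transverse components are equal. Hence \eqref{bc} gives
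\begin{equation}\label{stat}
|a+b|=\sqrt{4-k^2}\,\Bigl|\cos\frac{kL}{2}\Bigr|,\qquad |S^o-b|=k .
\end{equation}
The first equation has finitely many roots $k$. Each root gives a solution, unique up to rotations fixing $a$ and $b$. Exactly one root satisfies $kL\le\pi$. It defines the \emph{lowest branch}, on which the output is within $\pi/L$ of $b$ whatever $a$ is.

Chiral fields govern the polarizations of counter-propagating beams in a Kerr medium \cite{ZM2}. Problem \eqref{eq}, \eqref{bc} is the standard model of a signal and a pump of equal power in a randomly birefringent fibre \cite{KNW,TW}. In experiments and simulations the output signal settles to a polarization dictated by the pump \cite{Pi,Fa}, although the equations are conservative and reversible. This effect is called \emph{polarization attraction}. Its usual explanation \cite{Su,As} takes relaxation to a stationary solution from numerics and then analyses the stationary equations. Relaxation is not automatic, since related Kerr models are chaotic \cite{Ga}.

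K.~Turitsyn and S.~Wabnitz \cite{TW} derived the stationary relation \eqref{stat} and found numerically that only the lowest branch is stable. They noted that no proof of this was known. They also noted that a rigorous description of relaxation was missing, apart from simple limiting cases such as \cite{GJKM}. To our knowledge both questions have remained open.

Our method uses quantum spin chains. The quantization of \eqref{eq} by a Heisenberg chain is due to L.~Faddeev and N.~Reshetikhin \cite{FR}. Boundary-driven Heisenberg chains have matrix product steady states \cite{Pr,PKS}, and so do the corresponding circuits with arbitrary pure inputs \cite{PP}. Such solvability has been traced to a hidden time-reversal symmetry: the output of the system is absorbed by a mirror copy of it \cite{SRZ,RLC,Yao}. Lemma~\ref{l:int} is a version of this symmetry. What we add is a quantitative form valid for all states, and the passage from it to classical dynamics.

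\emph{Our aim} is to answer the two questions above. Section~\ref{s2} attaches a mirror solution to each solution and defines a defect whose vanishing forces stationarity. Section~\ref{s3} compares a quantum circuit with its mirror. Section~\ref{s4} deduces from this comparison that the defect tends to zero. Section~\ref{s5} treats stability and unequal powers. The algebraic identities are collected in the appendix.

In summary, we prove the following.
\begin{enumerate}
\item For all $L,a,b$ and all measurable initial data, the solution converges uniformly in $z$ to a stationary solution. If $b=-a$, convergence holds up to rotations about $a$. In particular there are no periodic, quasi-periodic or chaotic regimes (Theorem~\ref{t:main}).
\item A stationary solution is linearly stable if $kL<\pi$ and unstable if $kL>\pi$ (Theorem~\ref{t:stab}).
\item For any unequal powers there are non-stationary time-periodic solutions when $b=-a$ and $L$ is large enough (Proposition~\ref{p:un}).
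\end{enumerate}
We do not prove that the data converging to unstable states form a negligible set, and we do not treat anisotropic couplings.

\section{Chiral field on an interval}\label{s2}

Below, $C$ and $c_0$ denote positive constants depending only on $L,a,b$.

\subsection{Basic properties}

The equations are understood in integral form along the characteristics. They preserve $|S|$ and $|J|$, so Picard iteration gives a unique global solution for any measurable sphere-valued initial data.

\begin{lemma}\label{l:reg}
A solution of \eqref{eq}, \eqref{bc} is Lipschitz for $t\ge L$, with a constant depending only on $L$. It is $C^1$ for $t>2L$.
\end{lemma}

\begin{proof}
We use the coordinates $(x,y)$. For $t\ge L$ the backward characteristic of $S$ starts on the boundary, so $S(x,\cdot)$ solves the linear equation $S_y=S\times J(x,\cdot)$ with $S(x,x)=a$. Since $|J_x|\le1$, the coefficients for $x$ and $x+h$ differ by at most $h$. The two solutions differ by at most $h$ at $y=x+h$. Hence $|S_x|\le1+L$. For $t>2L$ both $J$ and $J_x=J\times S$ are continuous along the whole characteristic, so $S$ is $C^1$. The argument for $J$ is the same.
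\end{proof}

System \eqref{eq} is also a semilinear hyperbolic system with $z$ as the evolution variable. Thus data $(S,J)$ on $z=0$ determine a unique solution in their domain of dependence, and $C^1$ data give a $C^1$ solution. If $\delta$ is the difference of two solutions, then Gronwall's inequality gives
\begin{equation}\label{side}
\sup_{0\le z\le L}\|\delta(z,\cdot)\|_{L^p(t_1,t_2)}\le C\|\delta(0,\cdot)\|_{L^p(t_1-L,\,t_2+L)},\qquad p=2,\infty .
\end{equation}

\subsection{Mirror solution}

Given a solution of \eqref{eq}, \eqref{bc}, define its \emph{mirror} $(\hat S,\hat J)$ as the solution of \eqref{eq} with
\[
\hat S(0,t)=-J^o(t),\qquad \hat J(0,t)=-a .
\]
The \emph{defect} is
\begin{equation}\label{def}
d(t)=|\hat S(L,t)+b|+|\hat J(L,t)+S^o(t)| .
\end{equation}
If $d=0$, the mirror receives the antipodes of the two outputs and emits constants. For a stationary solution the mirror is $(-J,-S)$, and $d=0$.

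Put $c=S\cdot J$. From $S_{xy}=S_x\times J+J-cS$ and the analogous equation for $J$ we get
\[
\partial_y|S_x|^2=2c_x,\qquad \partial_x|J_y|^2=2c_y .
\]
Here $S_x=2S_t-S\times J$ and $J_y=2J_t+S\times J$. Adding the two identities, we obtain for every $C^1$ solution of \eqref{eq}
\begin{gather}
\frac{d\cH}{dt}=\mathcal F|_{z=0}-\mathcal F|_{z=L},\qquad
\cH=\int_0^L\Bigl(\tfrac14|S_x|^2+\tfrac14|J_y|^2-c\Bigr)dz,\label{en}\\
\mathcal F=|S_t|^2-|J_t|^2-(S_t+J_t)\cdot(S\times J).\notag
\end{gather}
This is one of the known local conservation laws of the chiral field \cite{Po,Ch}. The flux has the form of the difference of the two second Hamiltonian densities of the 2-site Gaudin field theory \cite[Section 4.3]{Zo}, with $t$ as the loop variable. The function $\cH$ is not evidently monotone, because of the last term in $\mathcal F$. The mirror cancels this term.

\begin{proposition}\label{p:rig}
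A solution of \eqref{eq}, \eqref{bc} that is defined for all $t\in\mathbb R$ and has $d\equiv0$ is stationary.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:reg} and \eqref{side}, the solution and its mirror are $C^1$ with bounded derivatives. Put
\[
G=|\dot S^o|^2+|\dot J^o|^2,\qquad B=\dot S^o\cdot(S^o\times b)+\dot J^o\cdot(J^o\times a).
\]
Substituting the boundary values into \eqref{en} gives $d\cH/dt=-G+B$ for the solution and $d\hat\cH/dt=G+B$ for the mirror. Hence
\begin{equation}\label{mono}
\frac{d}{dt}(\hat\cH-\cH)=2G,
\end{equation}
and $G$ is integrable over $\mathbb R$.

Apply \eqref{side} to time translates. It shows that $S_t,J_t,\hat S_t,\hat J_t$ tend to zero in $L^2([0,L]\times[\tau,\tau+1])$ as $\tau\to\pm\infty$. Since $c_z=S\cdot J_t-J\cdot S_t$, we have
\[
\cH=L\,\phi\bigl(c(0,t)\bigr)+O\Bigl(\int_0^L(|S_t|+|J_t|)\,dz\Bigr),\qquad \phi(c)=\tfrac12(1-c^2)-c .
\]
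The same formula holds for the mirror, and $\hat c(0,t)=a\cdot J^o(t)=c(0,t)$. So the monotone function $\hat\cH-\cH$ tends to zero at both ends, and $G=0$. The data on $z=0$ are then constant, and the solution is stationary by \eqref{side}.
\end{proof}

\section{Quantum version}\label{s3}

\subsection{Heisenberg circuit}

Let $N$ be large, and put $\ep=L/N$ and $n=-\sqrt{-1}/\ep$. Let $P$ be the permutation of two qubits. The gate
\[
R=\frac{n+P}{n+1}
\]
is unitary. If $\bS,\bJ$ are the vectors of Pauli matrices of the two qubits, then $P=\frac12(1+\bS\cdot\bJ)$, and
\begin{equation}\label{heis}
R^*\bS R=\frac{\bS+\ep\,\bS\times\bJ+\ep^2\bJ}{1+\ep^2},\qquad
R^*\bJ R=\frac{\bJ+\ep\,\bJ\times\bS+\ep^2\bS}{1+\ep^2}.
\end{equation}

The state space $V_N=(\mathbb C^2)^{\otimes N}$ consists of $S$-qubits on legs $1,\dots,N$. In one step a $J$-qubit, on leg $0$, crosses legs $N,\dots,1$. It is then measured, the $S$-qubit on leg $N$ is measured, and a new $S$-qubit is inserted on the left. For unit vectors $u,u'$ (inputs) and unit covectors $\iota,\sigma$ (outputs), this step is the contraction
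\begin{equation}\label{K}
K(u,u';\iota,\sigma)\psi=u\otimes\iota_{(0)}\sigma_{(N)}T_N(u'\otimes\psi),\qquad T_k=R_{01}\cdots R_{0k}.
\end{equation}
A subscript in parentheses shows the leg on which a covector acts. The legs are renumbered after each step.

The Bloch vector of a covector $\langle\varphi|$ means that of $\varphi$. Write each unit covector as $\iota=\det(\,\cdot\,,\check\iota)$. Then $\check\iota$ is a unit vector with the opposite Bloch vector. Let $\sa,\sbb$ be unit vectors with Bloch vectors $a,b$, and put
\[
\alpha=\det(\,\cdot\,,\sa),\qquad \beta=\det(\,\cdot\,,\sbb).
\]
These covectors have Bloch vectors $-a$ and $-b$. For a sequence of outputs $\iota_j,\sigma_j$, the circuit and the \emph{mirror circuit} are
\begin{equation}\label{KK}
K_j=K(\sa,\sbb;\iota_j,\sigma_j),\qquad \hat K_j=K(\check\iota_j,\check\sigma_{j-1};\alpha,\beta).
\end{equation}

\subsection{Intertwining operator}

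Assume $a\ne b$, and choose the phases so that $\beta(\sa)>0$. For $\zeta\in\mathbb C^2$ near $\sa$ put $\xi=\alpha(\zeta)/\beta(\zeta)$. For $m\in\mathbb C$ let
\[
\cO_m=\beta(\zeta)^m\,\mathbb C[\xi].
\]
Its elements are homogeneous of degree $m$. Let $\ev$ be evaluation at $\zeta=\sa$. On $\mathbb C^2$-valued functions define
\[
Ef=\zeta\,\dv f,\qquad \dv f=\partial_1f_1+\partial_2f_2 .
\]
We write $E_j$ and $\dv_j$ for these operators on leg $j$. Put
\[
\Psi_k(X)=\ev\,(E_1\cdots E_kX),\qquad \cL=n+E_0 .
\]
Any further legs of $X$ are spectators. The operator $\cL$ is the usual Lax operator with a Verma module as auxiliary space.

Let $X$ have degree $m\neq0$. Then
\begin{align}
\sa\otimes\iota_{(0)}T_k\Psi_k(\cL X)&=\Psi_{k+1}(\Lambda T_kX),\qquad \Lambda\chi=\iota(\sa)\chi+\frac nm\,\iota(\chi)\,\sa,\label{left}\\
\sigma_{(k)}\Psi_k(X)&=\Psi_{k-1}\bigl(\sigma(\zeta)\dv_kX\bigr).\label{right}
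\end{align}
Here $\Lambda$ acts on leg $0$, which becomes the first leg of $\Psi_{k+1}$. Identity \eqref{right} holds because $E_k$ acts first. To prove \eqref{left}, use \eqref{A2} to get $T_kE_1\cdots E_k\cL=\cL E_1\cdots E_kT_k$. For $f$ of degree $m$, Euler's formula gives
\[
\sa\otimes\iota(\ev\cL f)=\sa\,\bigl(n\,\iota(f(\sa))+\iota(\sa)\dv f(\sa)\bigr)=\ev\,(E_0\Lambda f),
\]
and \eqref{left} follows.

For a unit covector $\sigma$ define an operator on $V_N$ by
\[
\Theta_\sigma\chi=\Psi_N\bigl(\sigma(\zeta)\,\beta(\zeta)^{-n-1}\chi\bigr).
\]

\begin{lemma}\label{l:int}
For all unit covectors $\iota,\sigma,\sigma'$,
\[
K(\sa,\sbb;\iota,\sigma)\,\Theta_{\sigma'}=\Theta_\sigma\,K(\check\iota,\check\sigma';\alpha,\beta).
\]
\end{lemma}

\begin{proof}
Take $m=-n$. By \eqref{A4},
\[
\cL(\beta^m\check\sigma')=-m\,\sigma'(\zeta)\beta^{m-1}\,\sbb,\qquad \Lambda\chi=-\alpha(\chi)\,\check\iota .
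\]
The first formula gives $\sbb\otimes\Theta_{\sigma'}\chi=-m^{-1}\Psi_N\bigl(\cL(\beta^m\check\sigma'\otimes\chi)\bigr)$. By \eqref{left} and the second formula,
\[
\sa\otimes\iota_{(0)}T_N(\sbb\otimes\Theta_{\sigma'}\chi)=m^{-1}\Psi_{N+1}\bigl(\beta^m\,\check\iota\otimes\alpha_{(0)}T_N(\check\sigma'\otimes\chi)\bigr).
\]
Apply $\sigma$ to the last leg, and use \eqref{right} with $\dv(\beta^mv)=m\beta^{m-1}\beta(v)$.
\end{proof}

We need to bring an arbitrary state into the range of $\Theta_\beta$ with control of norms. We will not estimate $\Theta_\beta^{-1}$ on all of $V_N$, but only on states that have passed through $N$ steps of the circuit.

For $X=\sum_l\beta^m\xi^lX_l$ put $\|X\|=\sum_l\|X_l\|$. We have $\zeta=\beta(\zeta)(\sa-\xi\sbb)/\beta(\sa)$, and the derivative along a vector $v$ is
\[
\partial_v(\beta^m\xi^l)=\beta^{m-1}\bigl((m-l)\beta(v)\xi^l+l\,\alpha(v)\xi^{l-1}\bigr).
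\]
So $E_j$ raises the degree in $\xi$ by at most one. If this degree and $|m|$ are $O(N)$, then $\|E_jX\|\le CN\|X\|$. For imaginary $m$ we have $|\beta(\sa)^m|=1$, so $\ev$ is a contraction. In particular,
\begin{equation}\label{Th}
\|\Theta_\sigma\|\le(CN)^N .
\end{equation}

\begin{lemma}\label{l:fac}
For any outputs and any $\psi\in V_N$, there is $\chi\in V_N$ with
\[
K_{N-1}\cdots K_0\,\psi=\Theta_\beta\chi,\qquad \|\chi\|\le(C/N)^N\|\psi\| .
\]
\end{lemma}

\begin{proof}
We first work in degree $m=n$. By \eqref{A1}, $\cL$ is invertible there:
\[
\cL^{-1}=\frac1n\Bigl(1-\frac{E_0}{2n+1}\Bigr).
\]
On polynomials of degree at most $N$ in $\xi$, this inverse has norm at most $C/N$.

We claim that for $0\le k\le N$
\[
K_{k-1}\cdots K_0\psi=\Psi_k(X_k),\qquad X_k\in\cO_n\otimes V_N,\qquad \deg_\xi X_k\le k,\qquad \|X_k\|\le(C/N)^k\|\psi\| .
\]
Take $X_0=(\beta/\beta(\sa))^n\psi$. For $k<N$, the gates $R_{0,k+1},\dots,R_{0N}$ and the measurement of leg $N$ commute with $\Psi_k$. Therefore \eqref{left} gives the claim for $k+1$, with
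\[
X_{k+1}=\Lambda T_k\cL^{-1}(\sigma_k)_{(N)}R_{0,k+1}\cdots R_{0N}(\sbb\otimes X_k).
\]
The norm bound follows because $\|\Lambda\|\le2$.

Now write $X_N=\beta^{-n}h$ with $h\in\cO_{2n}\otimes V_N$. Applying \eqref{A3} on legs $N,\dots,1$ in turn, we obtain
\[
\Psi_N(X_N)=\Theta_\beta\chi,\qquad \chi=\ev\,(1-E_1/n)\cdots(1-E_N/n)h .
\]
Each of the $N$ factors has norm at most $C$.
\end{proof}

Lemmas~\ref{l:int} and \ref{l:fac}, together with \eqref{Th}, give the main estimate. (The mirror step with number $N$ is a contraction and is dropped.)

\begin{proposition}\label{p:q}
Let $a\neq b$. For any outputs and any $M>N+1$,
\[
\|K_{M-1}\cdots K_0\|\le C^N\,\|\hat K_{M-1}\cdots\hat K_{N+1}\| ,
\]
where $C$ does not depend on $M$.
\end{proposition}

\section{Classical limit}\label{s4}

Fix a solution of \eqref{eq}, \eqref{bc}. Move the origin of time forward by $5L$, so that for $t\ge-L$ the solution and its mirror are $C^1$, with derivatives bounded by $C$. We will show that the left side in Proposition~\ref{p:q} can be made at least polynomially large in $1/N$. A non-zero defect, on the other hand, makes the right-hand product exponentially small.

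\subsection{Deviation from a classical solution}

A \emph{block} is a product of operators \eqref{K} numbered by $j_0\le j<j_1$. Give the label $j$ to the $J$-qubit of step $j$. Give the label $i$ to the $S$-qubit inserted at step $i-1$; the initial qubits have labels $j_0-N<i\le j_0$. Qubits $i$ and $j$ meet when $0\le j-i<N$. We place this vertex at $(x,y)=(i\ep,j\ep)$.

Consider the tensor product of all qubits of the block. Let $U$ be the product of its gates. Let $\Pi_{\rm in}$ and $\Pi_{\rm out}$ project the incoming and outgoing qubits onto their prescribed states. The norm of the block is $\|\Pi_{\rm out}U\Pi_{\rm in}\|$.

Let $\bS_{ij},\bJ_{ij}$ be the Heisenberg operators of the Pauli vectors entering the vertex $(i,j)$. Those leaving it are $\bS_{i,j+1},\bJ_{i+1,j}$, and they are given by \eqref{heis}.

For a Pauli vector $\mathbf X$ and a unit vector $e\in\mathbb R^3$, let $\bn_e=\frac12(1-\mathbf X\cdot e)$. This is a projection. The \emph{deviation} of $\mathbf X$ from $e$ in a unit state $\Omega$ is $\|\bn_e\Omega\|$. Since $2(\bn_{e'}-\bn_e)$ is $|e-e'|$ times a unitary operator,
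\begin{equation}\label{tri}
\bigl|\|\bn_e\Omega\|-\|\bn_{e'}\Omega\|\bigr|\le\tfrac12|e-e'|\le\|\bn_e\Omega\|+\|\bn_{e'}\Omega\| .
\end{equation}

Take a solution of \eqref{eq} with derivatives bounded by $C$; no boundary conditions are needed. Let $u_{ij}$ and $v_{ij}$ be the deviations of $\bS_{ij}$ and $\bJ_{ij}$ from the values of this solution at $(i\ep,j\ep)$. For the outgoing operator $\bJ_{j+1,j}$ we use the value at $(j\ep,j\ep)$. The next lemma is in the spirit of Pickl's counting method \cite{Pickl}. It is two-sided, so it can be used both in the $t$ direction and in the $z$ direction.

\begin{lemma}\label{l:mf}
For every unit state $\Omega$, and for $j<j'$, $i<i'$ along the lines of the block,
\[
|u_{ij'}-u_{ij}|\le C\ep\sum_{j\le l<j'}v_{il}+C\sqrt\ep,\qquad
|v_{i'j}-v_{ij}|\le C\ep\sum_{i\le l<i'}u_{lj}+C\sqrt\ep .
\]
\end{lemma}

\begin{proof}
We prove the first inequality; the second is symmetric. Fix $i$ and drop it from the notation. Along the line $x=i\ep$, transport a positive orthonormal frame $(e_1,e_2,S)$ by $e_y=e\times J$. Put $f=e_1+\sqrt{-1}\,e_2$. Then $\|(\bS_l\cdot f_l)\Omega\|=2u_l$. By \eqref{heis},
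\[
\bS_{l+1}\cdot f_{l+1}-\bS_l\cdot f_l=\ep\,(f_l\times\bS_l)\cdot(\bJ_l-J_l)+O(\ep^2)
\]
in operator norm.

Let $\bt_l$ be a spin-flip operator of the qubit $\bJ_l$ with $\bt_l^*\bt_l=\frac12(1-\bJ_l\cdot J_l)$, so that $\|\bt_l\Omega\|=v_l$. The components of $\bJ_l-J_l$ are linear combinations of $\bt_l$, $\bt_l^*$ and $\bt_l^*\bt_l$. So the increment above equals
\[
\ep\,(\mathbf B_l\bt_l+\mathbf A_l\bt_l^*)+O(\ep^2),
\]
where $\mathbf A_l,\mathbf B_l$ are bounded and $\mathbf A_l$ is linear in $\bS_l$. The terms with $\mathbf B_l$ contribute at most $C\ep\sum v_l$.

The gates may be applied line by line in $i$. Hence the operators $\bJ_{il}$ with different $l$ commute, and $\bJ_{il}$ commutes with $\bS_{ip}$ for $p\le l$. For $p>l$, the operator $\bS_{ip}$ commutes with $\bJ_{i+1,l}=\bJ_{il}+O(\ep)$. For $l\neq p$ it follows that
\[
\langle\mathbf A_l\bt_l^*\Omega,\mathbf A_p\bt_p^*\Omega\rangle=\langle\bt_p\Omega,\mathbf A_l^*\mathbf A_p\bt_l\Omega\rangle+O(\ep).
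\]
The sum has at most $N$ terms. Therefore $\|\ep\sum\mathbf A_l\bt_l^*\Omega\|^2\le C(\ep\sum v_l)^2+C\ep$.
\end{proof}

\begin{lemma}\label{l:low}
Fix $Y>0$ and let $M=[Y/\ep]$. There is an integer $r$, independent of $N$, with the following property. For all large $N$ one can choose outputs $\iota_j,\sigma_j$, $0\le j<M$, such that
\[
\|K_{M-1}\cdots K_0\|\ge N^{-r}
\]
and, with at most $r$ exceptions, their Bloch vectors are $J^o(2j\ep)$ and $S^o(2(j+1)\ep-L)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the product state in which the initial qubits follow $S$ on the line $y=0$ and the incoming qubits are $\sa$ and $\sbb$. The initial and incoming deviations are $O(\ep)$. Lemma~\ref{l:mf} and Gronwall's inequality in the variable $i+j$ bound all deviations by $C_Y\sqrt\ep$.

Measure each of the $2M$ outgoing qubits along its classical output vector. The expected number of opposite results is at most $2MC_Y^2\ep$. This is less than $r/2$ for some $r\ge1$ independent of $N$. So, with probability at least $1/2$, there are at most $r$ opposite results. There are at most $(2M+1)^r$ such outcomes, and the probability of each is at most the squared norm of the corresponding block.
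\end{proof}

\subsection{Exponential bound for the mirror}

Put
\[
D_\tau=\int_\tau^{\tau+1}d(t)\,dt .
\]
Take the outputs from Lemma~\ref{l:low}, and let $3L<\tau<2Y-L-2$. Let $\hat K^{(\tau)}$ be the block of the mirror circuit formed by the steps with $\tau-L\le2j\ep\le\tau+1+L$.

\begin{lemma}\label{l:up}
For all sufficiently large $N$ we have $\|\hat K^{(\tau)}\|\le\exp(-c_0D_\tau^3N)$.
\end{lemma}

\begin{proof}
We may assume $D_\tau>0$. Let $I_{\rm in}$ and $I_{\rm out}$ be $\ep$ times the sums of the deviations of the incoming and outgoing qubits from their prescribed Bloch vectors. We first show that in every unit state
\begin{equation}\label{obs}
D_\tau\le C(I_{\rm in}+I_{\rm out})+o(1),\qquad N\to\infty,
\end{equation}
where $o(1)$ does not depend on the state.

Apply Lemma~\ref{l:mf} to $(\hat S,\hat J)$ on the trapezoid $j_0<i\le j<j_1$, $j-i<N$. Each line meeting the trapezoid is joined inside it to the side $z=0$. On that side the prescribed vectors are $-J^o$ and $-a$, up to errors $O(\ep)$ and at most $r$ exceptions. These are the data defining the mirror solution. Let $W_l$ be the sum of $\ep(u_{ij}+v_{ij})$ over the vertices of the trapezoid with $j-i=l$. By Lemma~\ref{l:mf} and \eqref{tri},
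\[
W_l\le I_{\rm in}+I_{\rm out}+C\ep\sum_{l'\le l}W_{l'}+o(1).
\]
Hence $W_{N-1}\le C(I_{\rm in}+I_{\rm out})+o(1)$.

The vertices with $j-i=N-1$ lie next to the side $z=L$. Their times fill $[\tau,\tau+1]$ with spacing $2\ep$, up to $O(\ep)$ at the ends. The prescribed vectors there are $-b$ for the outgoing $S$-qubits and $-S^o$ for the incoming $J$-qubits, with the same errors. The second inequality in \eqref{tri} now bounds a Riemann sum of \eqref{def}, which proves \eqref{obs}.

Next we use an exponential weight, as in \cite{CT}. Let $\bN$ be the number of incoming qubits that are not in their prescribed states. Let $\Omega$ be a unit vector with $\Pi_{\rm out}U\Omega=U\Omega$, and put
\[
\Omega_\kappa=e^{-\kappa\bN}\Omega/\|e^{-\kappa\bN}\Omega\| .
\]
The conjugated operators $e^{-\kappa\bN}\bS_{ij}e^{\kappa\bN}$ and $e^{-\kappa\bN}\bJ_{ij}e^{\kappa\bN}$ satisfy the same polynomial recursion \eqref{heis} as $\bS_{ij}$ and $\bJ_{ij}$. For the initial and incoming qubits they differ from the original operators by $O(\kappa)$ in norm. As long as the differences are at most $1$, each vertex increases their maximum by a factor at most $1+C\ep$. The depth of the block is $O(1/\ep)$. So for $0\le\kappa\le c_0$ all differences are at most $C\kappa$.

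If $\bn$ is the Heisenberg projection that measures the deviation of an outgoing qubit, then $\bn\Omega=0$. Thus $e^{-\kappa\bN}\bn e^{\kappa\bN}$ annihilates $\Omega_\kappa$, and $\|\bn\Omega_\kappa\|\le C\kappa$. In the state $\Omega_\kappa$ we therefore have
\[
I_{\rm out}\le C\kappa,\qquad I_{\rm in}\le C\bigl(\ep\,\langle\Omega_\kappa,\bN\Omega_\kappa\rangle\bigr)^{1/2},
\]
the second bound by the Cauchy--Schwarz inequality. By \eqref{obs}, and since $D_\tau\le4$, we can decrease $c_0$ so that for large $N$
\[
-\frac{d}{d\kappa}\log\|e^{-\kappa\bN}\Omega\|=\langle\Omega_\kappa,\bN\Omega_\kappa\rangle\ge c_0D_\tau^2N,\qquad 0\le\kappa\le c_0D_\tau .
\]
Finally, $\|\Pi_{\rm in}\Omega\|\le\|e^{-\kappa\bN}\Omega\|$, and the norm of the block is the supremum of $\|\Pi_{\rm in}\Omega\|$ over such $\Omega$.
\end{proof}

\subsection{Relaxation}

\begin{proposition}\label{p:sum}
Every solution of \eqref{eq}, \eqref{bc} satisfies $\sum_{\tau=0}^\infty D_\tau^3\le C$.
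\end{proposition}

\begin{proof}
Let $a\ne b$, and fix an integer $q>2L+1$. Take finitely many integers $\tau>3L$ in one residue class modulo $q$, and choose $Y$ large. For large $N$ the blocks $\hat K^{(\tau)}$ are disjoint factors of $\hat K_{M-1}\cdots\hat K_{N+1}$, and the remaining factors are contractions. Proposition~\ref{p:q} and Lemmas~\ref{l:low} and \ref{l:up} give
\[
N^{-r}\le C^N\exp\Bigl(-c_0N\sum D_\tau^3\Bigr).
\]
Letting $N\to\infty$, we get $\sum D_\tau^3\le c_0^{-1}\log C$. It remains to add up the residue classes and the boundedly many terms with $\tau\le3L$.

If $a=b$, then
\[
\frac{d}{dt}\int_0^La\cdot(S+J)\,dz=\tfrac12\bigl(|S^o-a|^2+|J^o-a|^2\bigr),
\]
so the time integral of the right side is at most $4L$. Compare the mirror with the constant solution $(-a,-a)$ by \eqref{side}. This gives $\int_0^\infty d^2\,dt\le C$, and the claim follows since $d\le4$.
\end{proof}

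\begin{theorem}\label{t:main}
Let $L>0$ and the unit vectors $a,b$ be arbitrary. Let $(S,J)$ solve \eqref{eq}, \eqref{bc} with measurable sphere-valued initial data.
\begin{enumerate}
\item If $b\neq-a$, then $(S,J)(\cdot,t)$ converges uniformly to a stationary solution as $t\to\infty$. If $b=-a$, it approaches the orbit of one stationary solution under rotations about $a$.
\item For every $\eta>0$, the total time spent at uniform distance greater than $\eta$ from the set of stationary solutions is bounded independently of the initial data.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $t_l\to\infty$. By Lemma~\ref{l:reg}, a subsequence of the translates by $t_l$ converges locally uniformly to a solution defined for all $t\in\mathbb R$. By \eqref{side} the mirrors converge as well. Proposition~\ref{p:sum} gives $D_\tau\to0$, so the limit has $d\equiv0$. It is stationary by Proposition~\ref{p:rig}. Thus the $\omega$-limit set consists of stationary solutions. It is connected, and the first claim follows from the description of these solutions after \eqref{stat}.

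The same compactness argument applies to a sequence of different solutions. It gives $T,\delta>0$, independent of the solution, such that the distance at time $t>T$ is at most $\eta$ whenever $D_\tau\le\delta$ for all integers $\tau$ with $|\tau-t|\le T$. By Proposition~\ref{p:sum}, at most $C\delta^{-3}$ integers $\tau$ have $D_\tau>\delta$. This proves the second claim.
\end{proof}

\section{Stability and unequal powers}\label{s5}

\subsection{Stationary branches}

Take a stationary solution with parameter $k$, so that $c=1-k^2/2$. Let $e(z)$ be a unit vector orthogonal to $S$ and $J$ and rotating with them. Substitute
\[
\delta S=e^{\lambda t}(s_1e+s_2\,S\times e),\qquad \delta J=e^{\lambda t}(j_1e+j_2\,J\times e)
\]
into the linearization of \eqref{eq}. This gives
\begin{equation}\label{lin}
\begin{aligned}
\lambda s_1+s_1'&=s_2-cj_2,&\qquad \lambda s_2+s_2'&=j_1-s_1,\\
\lambda j_1-j_1'&=j_2-cs_2,&\qquad \lambda j_2-j_2'&=s_1-j_1 .
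\end{aligned}
\end{equation}
We call $\lambda$ an eigenvalue if \eqref{lin} has a non-zero solution with $s(0)=j(L)=0$.

\begin{theorem}\label{t:stab}
If $kL<\pi$, all eigenvalues have negative real part. If $kL>\pi$, there is a positive eigenvalue.
\end{theorem}

\begin{proof}
Shift the interval to $[-\ell,\ell]$, where $\ell=L/2$. In the variables $u=s_2+j_2$, $v=s_2-j_2$, $g=s_1-j_1$, $h=s_1+j_1$ the system is
\[
\lambda u+v'=0,\quad \lambda v+u'=-2g,\quad \lambda h+g'=\tfrac{k^2}{2}u,\quad \lambda g+h'=\bigl(2-\tfrac{k^2}{2}\bigr)v .
\]
By the reflection symmetry we may assume that $u,h$ have one parity and $v,g$ the other. The boundary conditions then reduce to $u=v$ and $g=h$ at $z=\ell$.

For $\lambda\neq0$, let $w_1,w_2$ be the roots of $w^2-k^2w+4\lambda^2=0$. If $f_i''=(\lambda^2-w_i)f_i$, then
\[
(u,v,g,h)=\Bigl(-\frac{f_i'}{\lambda},\ f_i,\ -\frac{w_if_i}{2\lambda},\ -\frac{2f_i'}{w_i}\Bigr)
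\]
is a solution. Take $f_1,f_2$ both even with $f_i(0)=1$, or both odd with $f_i'(0)=1$. The eigenvalue condition is the vanishing at $z=\ell$ of
\[
\Delta=f_1'f_2'+\lambda^2f_1f_2+2\lambda\,\frac{w_2f_1'f_2-w_1f_1f_2'}{w_2-w_1}.
\]
When $w_1=w_2$, we replace the second solution by its derivative in $w$, which amounts to extending $\Delta$ by continuity.

\emph{Instability.} Take odd $f_i$ and real $\lambda\geq 0$, and put $y_i=f_i'+\lambda f_i$. Then
\[
\Delta=y_1y_2+\frac{\lambda k^2}{w_2-w_1}(y_1f_2-f_1y_2).
\]
As $\lambda\to\infty$ we have $y_2=\bar y_1$ and $f_i=O(|y_i|/\lambda)$, while the fraction stays bounded. So $\Delta>0$ for large $\lambda$, and it suffices to find $\lambda>0$ with $\Delta\le0$.

At $\lambda=0$ we have $f_1=z$, $f_2=k^{-1}\sin kz$ and $\Delta=\cos k\ell$. This settles the case $\pi/2<k\ell<3\pi/2$. Let $k\ell\ge3\pi/2$. For $0\le\lambda\le k^2/4$ the roots $w_1\le w_2$ are real. Let $\theta_i$ be the polar angle of $(y_i,f_i)$, continued from $\theta_i=0$ at $z=0$ to $z=\ell$. At $\lambda=0$ we have $\theta_1<\pi/2$ and $\theta_2\ge3\pi/2$. At $\lambda=k^2/4$ the two angles are equal. So $\theta_2-\theta_1=\pi$ at some intermediate $\lambda$, and there $\Delta=y_1y_2\le0$.

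\emph{Stability.} If $\lambda=\sqrt{-1}\,\omega\ne0$ is imaginary, then $w_i$ and $f_i$ are real and $w_1w_2<0$. The equation $\Delta=0$ means
\[
f_1'f_2'=\omega^2f_1f_2,\qquad w_2f_1'f_2=w_1f_1f_2' .
\]
The product $f_1f_2f_1'f_2'$ is non-negative by the first equation and non-positive by the second. Hence all four products $f_1f_2$, $f_1'f_2'$, $f_1'f_2$, $f_1f_2'$ vanish. This is impossible, since $(f_i,f_i')\neq0$.

If $\lambda=0$, then $v$ is constant and $u''=-k^2u$. For even $u$, a non-zero solution requires $\cos k\ell=0$. For odd $u$ it requires
\[
\cos k\ell+(4-k^2)\,\ell\,\frac{\sin k\ell}{k}=0,
\]
with the limiting expression when $k=0$. Neither happens for $k\ell<\pi/2$.

Now fix $k$ and increase $L$ from zero, keeping $kL<\pi$. Solve \eqref{lin} for $s$ in terms of $j$, and then for $j$ in terms of $s$. This gives $s=\mathcal Ks$, where the kernel of $\mathcal K$ has the form
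\[
\int_0^{\min(z,z')}e^{-\lambda(z+z'-2p)}A(z,z',p)\,dp
\]
with a smooth matrix $A$ independent of $\lambda$. For $\operatorname{Re}\lambda\ge0$, the norm of $\mathcal K$ is $O(L^2)$, and integration by parts shows that it is also $O(1/|\lambda|)$. So this half-plane contains no eigenvalues for small $L$, and none can enter it from infinity. We have shown that none can cross the imaginary axis.
\end{proof}

\subsection{Unequal powers}

For unequal powers the equations become
\begin{equation}\label{un}
S_t+S_z=\gamma_1\,S\times J,\qquad J_t-J_z=\gamma_2\,J\times S,\qquad \gamma_1,\gamma_2>0 .
\end{equation}
It was found numerically in \cite{TW} that there may then be no stable stationary solution. The following example shows that Theorem~\ref{t:main} does not extend to any $\gamma_1\ne\gamma_2$.

\begin{proposition}\label{p:un}
Let $\gamma_1\neq\gamma_2$, $b=-a$ and $L>\pi/(2\sqrt{\gamma_1\gamma_2})$. Then \eqref{un}, \eqref{bc} has a non-stationary solution that rotates about $a$ with angular velocity $\omega=(\gamma_1-\gamma_2)/2$.
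\end{proposition}

\begin{proof}
The profile of a rotating solution satisfies
\[
S'=\gamma_1S\times J-\omega\,a\times S,\qquad J'=\gamma_2S\times J+\omega\,a\times J .
\]
This system conserves $a\cdot(S/\gamma_1-J/\gamma_2)$ and $S\cdot J+\omega\,a\cdot(S/\gamma_1+J/\gamma_2)$. Start from $S(0)=a$ and $a\cdot J(0)=-1+\gamma_2\rho$, where $0<\rho<\rho_*=2/\max\gamma_i$. Writing $a\cdot S=1-\gamma_1v$, we get
\[
a\cdot J=-1+\gamma_2(\rho-v),\qquad S\cdot J-(a\cdot S)(a\cdot J)=\gamma_1\gamma_2\,v(\rho-v).
\]
Since $v'=-a\cdot(S\times J)$, the Gram determinant of $a,S,J$ gives
\[
v'^2=2\gamma_1\gamma_2\,v(\rho-v)\bigl(2-\gamma_1v-\gamma_2(\rho-v)\bigr).
\]
As $S'(0)\neq0$, the function $v$ leaves zero. It reaches $\rho$, where $J=-a$, at
\[
z=\int_0^1\Bigl(2\gamma_1\gamma_2\,p(1-p)\bigl(2-\rho(\gamma_1p+\gamma_2(1-p))\bigr)\Bigr)^{-1/2}dp .
\]
This number increases from $\pi/(2\sqrt{\gamma_1\gamma_2})$ to $\infty$ as $\rho$ runs over $(0,\rho_*)$, so it equals $L$ for some $\rho$. The solution is not stationary because $J(0)\neq\pm a$.
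\end{proof}

\appendix

\section{Identities for the Lax operator}

The relations below are forms of the standard Yang--Baxter and fusion relations \cite{KRS}. We include the verifications.

\emph{Quadratic relation.} If $f$ has degree $m$, then Euler's formula gives $\dv(\zeta\dv f)=(m+1)\dv f$. Hence
\begin{equation}\label{A1}
E^2=(m+1)E\qquad\text{on }\cO_m\otimes\mathbb C^2 .
\end{equation}

\emph{Exchange relation.} Let $P$ permute legs $0$ and $j$, and put $Qf=(\zeta\otimes\zeta)\dv_0\dv_jf$. Then $PQ=QP=Q$, and the Leibniz rule gives
\[
E_jE_0=Q+PE_0,\qquad E_0E_j=Q+PE_j .
\]
It follows that
\begin{equation}\label{A2}
(n+P)E_j(n+E_0)=(n+E_0)E_j(n+P),
\end{equation}
since both sides equal $n^2E_j+(n+1)Q+nP(E_0+E_j)+E_0$.

\emph{Fusion relation.} Let $F$ be homogeneous of degree $m\neq0$, with values in operators on legs other than $j$. Let $E_jF$ denote the matrix function with entries $\zeta_p\partial_qF$ on leg $j$. It also has degree $m$. For any vector function $h$, the Leibniz rule gives $E_j(Fh)=(E_jF)h+F\,E_jh$. Euler's formula gives $(E_jF)(E_jh)=mF\,E_jh$. Therefore
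\begin{equation}\label{A3}
E_j(Fh)=(E_jF)\,(1+E_j/m)h .
\end{equation}

\emph{Three-term relation.} For any $u,v,w\in\mathbb C^2$,
\begin{equation}\label{A4}
\det(v,w)\,u-\det(u,w)\,v=-\det(u,v)\,w .
\end{equation}

\end{document}
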